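\documentclass[aps,prb,amsmath,amssymb,onecolumn]{revtex4}

\begin{document}

\title{The threshold of quantum chaos in weakly disordered graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much on-site disorder is needed for chaotic level statistics in wide and short graphene tubes. For $N$ atoms and disorder of variance $\sigma^2$ the control parameter is $t=N\sigma^2$. We consider armchair tubes whose circumference exceeds a fixed power of their length, with $t$ below a small power of the length. We prove that the levels near a typical energy have the statistics of the Gaussian orthogonal ensemble if and only if $t\to\infty$. For still wider tubes we obtain the whole crossover at finite $t$, starting from a Poisson process of doublets. For $t\to0$ chaotic statistics are excluded at every aspect ratio. In wide tubes the Wigner surmise nevertheless appears exactly in this limit, as the law of the doublet splittings.
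\end{abstract}

\maketitle

\section{INTRODUCTION}

Graphene can be cut into samples small enough for single electron levels to be resolved \cite{Pon}. The statistics of these levels distinguish regular from chaotic motion. One expects uncorrelated (Poisson) levels in the first case \cite{BT}, and the correlations of the Gaussian orthogonal ensemble (GOE) in the second \cite{BGS}. A perfect nanotube is regular, so it is natural to ask how much disorder makes it chaotic. Amanatidis and Evangelou \cite{AE} studied this numerically for tubes of circumference $W$ and length $L$. They found the Wigner spacing distribution at weak disorder, and for $W/L\gg1$ they found it at practically zero disorder. They concluded that wide and short samples are chaotic under an infinitesimal perturbation.

Here we give a rigorous answer for very wide tubes. Chaos requires $\sigma\gg N^{-1/2}$, and this is also sufficient, with no margin of a power or a logarithm. We identify the level process at the threshold, and show that a Wigner distribution can be seen far below it for a reason unrelated to chaos.

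The physical criterion, that the golden-rule width should exceed the level spacing, is old \cite{SI}. Rycerz \cite{Ryc} fitted numerical spectra of graphene flakes to the Rosenzweig--Porter model \cite{RP}, a diagonal matrix plus a weak GOE matrix. For that model the transition has been located rigorously up to arbitrarily small powers of $N$ \cite{LSY,vSW}. A lattice has only $N$ random variables instead of order $N^2$, and less is known. Valk\'o and Vir\'ag \cite{VV} and Sadel and Vir\'ag \cite{SV} obtained GOE statistics along specially chosen sequences of long boxes, with no bound on the aspect ratio. A polynomial bound is posed as a problem in Ref.~\cite{VV}. Recently Yang and Yin \cite{YY} proved GOE statistics on cubic tori of side $L$ in $d\ge3$ dimensions for $L^{-1/2+\epsilon}\le\sigma\le L^{-\epsilon}$, where $N\sigma^2$ is at least $L^{d-1}$. We know of no earlier proof of the threshold, or of the crossover from the regular side, in a lattice model. We borrow the non-resonance condition and the covariance computation of Sec.~III\,C from Ref.~\cite{VV}. That split doublets can obey the Wigner surmise was noticed by \v{S}eba and Va\v{s}ata \cite{SeV} for a ring with point interactions.

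Section II defines the tubes and their local spectrum. Section III states the results and proves them, first treating the pure tube and then the disorder. Section IV compares them with the numerical work and lists what remains open.

\section{The tight binding Hamiltonian}

We study
\begin{equation}
H=H_0+\sigma\sum_x v_x|x\rangle\langle x| ,
\end{equation}
where $H_0$ is the nearest-neighbor hopping of unit strength. The $v_x$ are independent and have a fixed bounded distribution of mean $0$ and variance $1$. A box distribution of width $w$ has $\sigma^2=w^2/12$.

A finite $(n,n)$ armchair tube consists of an even number $R$ of rings of $2n$ atoms, so that $W\propto n$ and $L\propto R$. We label the atoms by $x=(s,r)$ with $s\in\mathbb Z_{2n}$ and $1\le r\le R$. The atom $(s,r)$ is bonded to $(s,r\pm1)$, and to $(s+1,r)$ or $(s-1,r)$ according as $s+r$ is even or odd. We put $N=2n(R+1)$, which is the number of atoms up to the factor $1+1/R$. Standing waves along the axis separate $H_0$ into channels $j=1,\dots,R/2$, with levels
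\begin{equation}\label{disp}
E=\pm\big(1+\gamma_j^2+2\gamma_j\cos\theta\big)^{1/2},\qquad
\gamma_j=2\cos\phi_j,\qquad \phi_j=\frac{\pi j}{R+1},\qquad \theta\in\frac{\pi}{n}\mathbb Z_{2n}.
\end{equation}
The values $\theta=0,\pi$ give $2R$ singlets, with $\psi(x)^2=2N^{-1}\sin^2(\phi_jr)$. All other levels form doublets $\pm\theta_a$, with real eigenstates
\begin{equation}\label{states}
\psi_{a1}+i\psi_{a2}=2N^{-1/2}\sin(\phi_jr)\,e^{i\chi_a},\qquad \chi_a=\theta_as+\alpha_a ,
\end{equation}
where $\alpha_a$ is constant on each sublattice.

For a toroidal tube of any chirality, $N$ is the number of atoms. Its Bloch states have constant modulus, and all but at most eight of them form doublets $\pm{\bf k}$. In both geometries $H_0$ thus has levels $E_\mu$ with a real eigenbasis satisfying
\begin{equation}\label{flat}
\psi_\mu(x)^2\le4/N .
\end{equation}

Fix a closed interval $I$ inside $(0,1)$ or $(1,3)$. Negative energies follow from the sublattice symmetry. The density of states per atom $\rho(E)$ of the infinite sheet is smooth and positive on $I$. We unfold around $E\in I$ by
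\begin{equation}
X(E)=N\rho(E)(H-E)=D+\sqrt\tau\,Y,\qquad Y=\sqrt N\,{\rm diag}(v_x),\qquad \tau=t\rho(E)^2,\qquad t=N\sigma^2 .
\end{equation}
The matrix $D$ has eigenvalues $d_\mu=N\rho(E)(E_\mu-E)$. The {\it local spectrum} is the point process of eigenvalues of $X(E)$, with $E$ uniform in $I$ and independent of the disorder. Integration over $E$ shows that its mean number of points in an interval of fixed length $\ell$ is $O(\ell)$, so these processes are tight.

Convergence always means convergence in law. It can be tested on the averages of $\Phi_f(X)=\exp[i\,{\rm Tr}f(X)]$ with $f\in C_c^\infty$. GOE statistics means convergence to the bulk limit ${\rm Sine}_1$ of the GOE. This process has unit density, simple points and number variance $O(\ln\ell)$, and it is determined by its correlation functions \cite{Mehta}. Angular brackets denote averages. Constants $c,C$ may depend on $I$ and on the law of $v_x$.

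Finally, let $Y^{G}$ be the real symmetric Gaussian matrix made of $2\times2$ blocks, one row of blocks per doublet, defined as follows. The entries above the diagonal blocks are standard normal, and
\begin{equation}\label{YG}
Y^{G}_{aa}=\begin{pmatrix}\xi_0+\xi_a+\xi_a'&\xi_a''\\ \xi_a''&\xi_0+\xi_a-\xi_a'\end{pmatrix}.
\end{equation}
The variables $\xi_0,\xi_a,\xi_a',\xi_a''$ have variances $1,\frac12,\frac34,\frac34$. All the variables are centered and independent.

\section{Results}

The first result needs no condition on $W/L$.

\medskip\noindent{\bf Theorem 1.} {\it Take toroidal tubes of any chirality with $N\to\infty$, or finite armchair tubes with $n\to\infty$. If $t\to0$, the local spectrum has the same limits as that of the pure tube. Every point of such a limit is at least double, so GOE statistics are impossible.}

\medskip
We call a sequence of finite armchair tubes {\it wide} if
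\begin{equation}
R\to\infty,\qquad n\ge R^{A},\qquad t\le R^{1/A},
\end{equation}
where $A$ is a large absolute constant, fixed in Sec.~III\,E. Our main result is the following.

\medskip\noindent{\bf Theorem 2.} {\it Wide tubes have GOE statistics if and only if $t\to\infty$. In that case no energy average is needed: the convergence holds at all energies outside a nonrandom subset of $I$ of vanishing measure.}

\medskip
To describe the threshold itself, draw a Poisson process of intensity $1/2$ on $[-K,K]$. Let $D^{P}_K$ be the diagonal matrix containing each of its points twice.

\medskip\noindent{\bf Theorem 3.} {\it For wide tubes with $\ln n/\ln R\to\infty$ and $t\to t_*<\infty$, the local spectrum converges. Its limit is the limit as $K\to\infty$ of the spectrum of
\begin{equation}\label{RP}
D_K^{P}+\sqrt{t_*}\,\rho(E)\,Y^{G},
\end{equation}
where $E$ (uniform in $I$), $D_K^P$ and the Gaussian variables are independent. For $t_*=0$ it is a Poisson process of doublets.}

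\medskip\noindent{\bf Theorem 4.} {\it For wide tubes with $\sigma>0$ and $t\to0$, take the first pure doublet above the random energy $E$. Write the gap between the two levels of $H$ with the same labels as $S\sigma\sqrt{3\pi/2N}$. Then the limiting density of $S$ is exactly the Wigner surmise
\begin{equation}\label{WS}
P(S)=\frac{\pi}{2}S\,e^{-\pi S^2/4}.
\end{equation}}

\subsection{Pure graphene tubes}

Locally each channel contributes an arithmetic progression of doublets. We show that the offsets of these progressions are almost independent. This is the classical mechanism for Poisson statistics \cite{BT,Sinai}.

Channel $j$ is {\it open} at $E$ if $|1-\gamma_j|<E<1+\gamma_j$. Equation (\ref{disp}) then defines $\theta_j(E)\in(0,\pi)$, and the positive doublets of the channel solve $n\theta_j(E)/\pi\in\mathbb Z$. Since $1\notin I$, open channels have $\gamma_j\ge c$. In the variable $u=E^2$,
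\begin{equation}
\frac{d\theta_j}{du}=-Q_j^{-1/2},\qquad Q_j=[u-(1-\gamma_j)^2]\,[(1+\gamma_j)^2-u].
\end{equation}

\noindent{\bf Lemma 1.} {\it For each $m\ge4$ there is $A_m$ such that the following holds when $n\ge R^{A_m}$ and $R\to\infty$. Up to a set of measure $o(1)$, $I$ is a union of intervals (cells) with these properties.

(a) All levels with $|d_\mu|\le R^{1/5}$ belong to doublets, and these doublets lie in different channels.

(b) For each cell there are spacings $\Delta_j\ge cR^{1/4}$, one per open channel, with $\sum_j2/\Delta_j=1+o(1)$. Take at most $m$ distinct open channels $j_i$ and intervals $\Lambda_i\subset[-R^{1/5},R^{1/5}]$. For $E$ uniform in the cell, the probability that each $j_i$ has a doublet with $d\in\Lambda_i$ is
$\prod_i|\Lambda_i|/\Delta_{j_i}+O(R^{-m-1})$.

(c) Outside a further set of energies of measure $o(1)$, the doublets in (a) satisfy $\sum_ah_a\theta_a\notin\pi\mathbb Z$ for all integers $h_a$ with $0<\sum_a|h_a|\le4$.}

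\medskip\noindent{\it Proof.} Remove all energies within $R^{-3/2}$ of one of the $R$ thresholds $|1\pm\gamma_j|$. On the rest $Q_j\ge cR^{-3/2}$ for open channels, so the derivatives in $E$ obey
\begin{equation}\label{der}
c\le|\theta_j'|\le CR^{3/4},\qquad|\theta_j''|\le CR^{9/4}.
\end{equation}
Cut the rest into cells of length between $R^{-m-3}$ and $2R^{-m-3}$, discarding shorter components. Put $\Delta_j=2\pi(R+1)\rho/|\theta_j'|$, evaluated at the center of the cell. For $|y|\le R^{1/5}$, Eq.~(\ref{der}) gives
\begin{equation}\label{lin}
\frac n\pi\theta_j\Big(E+\frac{y}{N\rho(E)}\Big)=\frac n\pi\theta_j(E)-\frac{y}{\Delta_j}+O(R^{-m-1}).
\end{equation}
This proves (a), since closed channels and singlets have $|d|\ge cNR^{-3/2}$.

The sum $\sum_j2/\Delta_j$ equals $\nu/\rho$, where $\nu=\sum_j|\theta_j'|/[\pi(R+1)]$ and $\rho$ is the corresponding integral over $\phi_j$. Channels with $\sin\theta_j\ge\kappa$ give a Riemann sum of a bounded function. The others contribute $O(\kappa)$ after integration over $E$. Hence $\nu\to\rho$ in $L^1(I)$. As $\nu/\rho$ is nearly constant on each cell, we may discard the cells on which it is not $1+o(1)$.

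Now let $F=\sum_ih_i\theta_i$ involve at most $m$ distinct channels, with nonzero integers $h_i$, on an interval $J\subset I$ where all of them are open. We claim that
\begin{equation}\label{sub}
\big|\{E\in J:|dF/du|\le\epsilon\}\big|\le CR^{a}\epsilon^{b},
\end{equation}
with $a,b>0$ depending only on $m$. Dividing by the largest coefficient, we may assume $|h_1|=1\ge|h_i|$. Consider
\begin{equation}
\Pi(u)=\prod_{e_1,e_2,\ldots=\pm1}\ \sum_ie_ih_i\prod_{l\ne i}Q_l^{1/2}.
\end{equation}
It is unchanged when any square root changes sign, so it is a polynomial whose degree is bounded in terms of $m$. At $u_1=(1+\gamma_1)^2$ only the terms $i=1$ survive. Moreover $|Q_l(u_1)|\ge cR^{-2}$ for $l\neq1$, because $(1-\gamma_l)^2<1$ and $|\gamma_l-\gamma_1|\ge cR^{-2}$. Thus $|\Pi(u_1)|$ is at least a fixed negative power of $R$. On $J$ we have $|\Pi|\le C|dF/du|$. The Remez inequality \cite{BE} states that a polynomial of degree $k$ is smaller than $\epsilon$ times its maximum on $[0,9]$ only on a subset of measure $O(\epsilon^{1/k})$. This gives (\ref{sub}).

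The same product formed from $d^2F/du^2$ is also a polynomial that does not vanish at $u_1$. So $J$ splits into boundedly many intervals on which $dF/du$ is monotone. Take $\epsilon=n^{-1/2}$ in (\ref{sub}) and integrate by parts where $|dF/du|>\epsilon$. Uniformly in $h$,
\begin{equation}
\Big|\int_Je^{2inF}dE\Big|\le CR^{a}n^{-b/2}+Cn^{-1/2}.
\end{equation}
The Erd\H{o}s--Tur\'an--Koksma inequality \cite{DT}, with frequencies up to $n$, bounds the discrepancy of the phases $n\theta_{j_i}/\pi$ mod $1$ by $C/n$ plus $C(\ln n)^m$ times their largest nonzero Fourier mode. On a cell this is $O(R^{-m-1})$ if $A_m$ is large. Together with (\ref{lin}) it proves (b).

For (c), each $\theta_a$ is within $\pi/n$ of the corresponding $\theta_j(E)$. A forbidden relation therefore puts one of $O(R^4)$ bounded functions $F$ within $4\pi/n$ of $\pi\mathbb Z$. By (\ref{sub}) and piecewise monotonicity, this happens on a set of total measure $O(R^{4+a}n^{-b/2}+R^4n^{-1/2})=o(1)$. $\square$

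\medskip
By (b), the moments of order at most $m$ of the number of levels in an interval agree, up to $O(1/R)$, with those for independent channels. Consider, within a cell, an interval of length $\ell\ge1$ in $[-R^{1/5},R^{1/5}]$. Its number of pure levels has
\begin{equation}\label{mom}
\text{mean }\ \ell\sum_j2/\Delta_j+O(1/R),\qquad
\text{variance }\ (2+o(1))\ell,\qquad
2p\text{-th central moment }\ O(\ell^p)\quad(2p\le m).
\end{equation}
If $\ln n/\ln R\to\infty$, we can let $m$ grow slowly. All factorial moments then converge, so in each cell the doublets tend to a Poisson process of intensity $1/2$.

\subsection{Diagonal disorder: removing the distant levels}

This step uses only (\ref{flat}), so it holds for both geometries and any aspect ratio. Let $P_k$ project on the pure states with $|d_\mu|\le k$. The other states produce the self-energy
\begin{equation}
U_k(x)=-\tau N\sum_{|d_\mu|>k}\frac{\psi_\mu(x)^2}{d_\mu},\qquad
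\Sigma_k=\frac1N\sum_xU_k(x)=-\tau\sum_{|d_\mu|>k}\frac1{d_\mu}.
\end{equation}
On the range of $P_k$ define $X_k=P_k(D+\sqrt\tau Y+U_k)P_k$, and write $D_k=P_kDP_k$. Let ${\cal N}(y)$ count the eigenvalues of $X$ below $y$. Let ${\cal N}_k(y)$ count the eigenvalues of $X_k$ below $y$ together with the $d_\mu<-k$.

\medskip\noindent{\bf Lemma 2.} {\it There is a small absolute constant $\delta>0$ with the following property. Let $K$ be large and $t\le K^\delta$. Outside a set of energies of measure $O(K^{-\delta})$,
\begin{equation}\label{good}
{\rm rank}\,P_k\le K^\delta k\quad(k\ge1),\qquad|\Sigma_K|\le C\tau K^\delta,\qquad\|P_KU_KP_K\|\le C\tau K^{3\delta}.
\end{equation}
At such energies, with probability $1-O(K^{-\delta})$ over the disorder,
\begin{equation}\label{sand}
{\cal N}_K(y-\tau K^{-1/20})\le{\cal N}(y)\le{\cal N}_K(y+\tau K^{-1/20})\qquad\text{for all }|y|\le K^{4\delta}.
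\end{equation}}

Thus each eigenvalue of $X$ well inside this range is within $\tau K^{-1/20}$ of the corresponding eigenvalue of $X_K$.

\medskip\noindent{\it Proof.} We remove the shells $k<|d|\le2k$ one at a time, for $k=K,2K,4K,\dots$. At scale $k$, the notation $a\prec b$ means $a\le Ck^{C'\delta}b$ with $C'$ absolute. In particular $\tau\prec1$.

{\it Choice of energies.} Put $\varrho_0=N^{-1}\sum_\mu\delta_{E_\mu}$ and $\varrho_x=\sum_\mu\psi_\mu(x)^2\delta_{E_\mu}\le4\varrho_0$. The Hardy--Littlewood weak-type inequality for $\varrho_0$ gives the rank bound outside a set of measure $O(K^{-\delta})$.

Next, $U_k(x)/\tau$ is, up to a bounded factor, the Hilbert transform of $\varrho_x$ truncated at radius $k/N\rho(E)$. By the rank bound, changing the radius to $k/N$ costs $O(K^\delta)$. For $1<q<\infty$, truncated Hilbert transforms map $L^1(\ell^q)$ to weak $L^1(\ell^q)$, uniformly in the radius and in the number of components \cite{BCP}. The bound extends to point masses by smoothing and Fatou's lemma. With $q=1/\delta$ it gives
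\begin{equation}
\Big(\frac1N\sum_x|U_k(x)|^q\Big)^{1/q}\le C\tau k^\delta
\end{equation}
outside a set of measure $O(k^{-\delta})$. These measures add up to $O(K^{-\delta})$, and the bound on $\Sigma_K$ follows. A unit vector $\varphi$ in the range of $P_k$ has $|\varphi(x)|^2\le4\,{\rm rank}\,P_k/N$. Jensen's inequality therefore gives $\|P_kU_kP_k\|\le C\tau k^{3\delta}$ at every scale.

{\it Random estimates.} Put $k_1=k^{2/3}$ and $k_2=k^{5/12}$. The matrix $P_lYP_l$ is a sum of independent centered terms $\sqrt Nv_xP_l|x\rangle\langle x|P_l$. By (\ref{flat}), their squares are bounded by fixed matrices whose sum has norm at most $C\,{\rm rank}\,P_l$. The matrix Hoeffding inequality \cite{Tropp} bounds the probability that $\|P_lYP_l\|>y$ by $2\,{\rm rank}\,P_l\,\exp(-cy^2/{\rm rank}\,P_l)$. Hence, with probability $1-O(k^{-\delta})$,
\begin{equation}\label{norm}
\|P_{2k}YP_{2k}\|\prec k^{1/2},\qquad\|P_{k_1}YP_{k_1}\|\prec k^{1/3}.
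\end{equation}
Write $P=P_k$, $P'=P_{2k}-P_k$, $\Gamma=P'D^{-1}P'$, and
\begin{equation}
\Theta=-\tau P\big(Y\Gamma Y-\langle Y\Gamma Y\rangle\big)P .
\end{equation}
Here $\langle Y\Gamma Y\rangle={\rm diag}(N\Gamma_{xx})$ has norm $\prec1$, and $U_k=U_{2k}-\tau\langle Y\Gamma Y\rangle$. An entry of $\Theta$ in the basis $\psi_\mu$ is a centered quadratic form in the $v_x$, with coefficients at most $4\tau|\Gamma_{xx'}|$. Its variance is at most $C\tau^2{\rm Tr}\,\Gamma^2\prec\tau^2/k$. Apply Markov's inequality to the Hilbert--Schmidt norm of $P_{k_2}\Theta P_{k_2}$. Together with (\ref{norm}) it gives, with probability $1-O(k^{-\delta})$,
\begin{equation}\label{theta}
\|\Theta\|\prec\tau,\qquad\|P_{k_2}\Theta P_{k_2}\|\prec\tau k_2k^{-1/2}=\tau k^{-1/12}.
\end{equation}

{\it Removing one shell.} Let $|y|\le2K^{4\delta}$ and $T=P_{2k}(\sqrt\tau Y+U_{2k})P_{2k}$, so that $\|T\|\prec\sqrt{\tau k}$. The block $P'(D+T-y)P'$ is invertible and has as many negative eigenvalues as $P'DP'$. The remaining negative eigenvalues of $X_{2k}-y$ are counted by the Schur complement
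\begin{equation}
P(D+T-y)P-PT\,[P'(D+T-y)P']^{-1}\,TP .
\end{equation}
Replacing the inverse by $\Gamma$ costs at most $C\|T\|^2(\|T\|+|y|)/k^2\prec\tau k^{-1/2}$ in norm. Replacing the two outer factors $T$ by $\sqrt\tau Y$ also costs $\prec\tau k^{-1/2}$. What is left is exactly $X_k+\Theta-y$.

{\it Discarding $\Theta$.} The norm of $\Theta$ is not small, but the central eigenvectors hardly feel it. Let $\varphi$ be a unit eigenvector of $X_k+\zeta\Theta$, $0\le\zeta\le1$, with eigenvalue at most $3K^{4\delta}$ in modulus. Then
\begin{equation}
\|D\varphi+\sqrt\tau PY\varphi\|\prec1 .
\end{equation}
By (\ref{norm}), $\|D\varphi\|\prec k^{1/2}$, so $\|(1-P_{k_1})\varphi\|\prec k^{-1/6}$. Projecting the same relation with $P_{k_1}$ now gives
\begin{equation}
\|P_{k_1}D\varphi\|\prec k^{1/3}+k^{1/2}k^{-1/6}\prec k^{1/3}.
\end{equation}
Hence $\|(1-P_{k_2})\varphi\|\prec k^{-1/12}$, and (\ref{theta}) yields $|(\varphi,\Theta\varphi)|\prec\tau k^{-1/12}$. By the Hellmann--Feynman formula, this bounds the speed of the central eigenvalues as $\zeta$ goes from $0$ to $1$.

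We conclude that ${\cal N}_k(y-\epsilon_k)\le{\cal N}_{2k}(y)\le{\cal N}_k(y+\epsilon_k)$ with $\epsilon_k\prec\tau k^{-1/12}$. For $k\ge CN$ we have $X_k=X$. If $\delta$ is small and $K$ is large, $\sum_k\epsilon_k\le\tau K^{-1/20}\le1$. The failure probabilities add up to $O(K^{-\delta})$. $\square$

\subsection{The effective random matrix}

\noindent{\bf Lemma 3.} {\it Let the tube be wide, let $K\le R^{1/5}$, and let $E$ be an energy to which Lemma 1(a) and (c) apply. Then $P_KU_KP_K=\Sigma_KP_K+O(\tau R^{-1/4})$ in norm, and $P_KYP_K$ has the covariance of $Y^G$. Uniformly in $y\in\mathbb R$,
\begin{equation}\label{lind}
\big|\langle\Phi_f(D_K+\sqrt\tau P_KYP_K+y)\rangle-\langle\Phi_f(D_K+\sqrt\tau Y^G+y)\rangle\big|\le C_f\,\tau^{3/2}R^6N^{-1/2}=o(1).
\end{equation}}

\noindent{\it Proof.} The covariance of two entries is $N\sum_x\psi_\mu\psi_{\mu'}\psi_{\mu''}\psi_{\mu'''}$. Insert (\ref{states}) and sum over $s$ on each sublattice. By Lemma 1(c), only the terms whose phases cancel doublet by doublet survive. The $\chi_a$ may therefore be treated as independent uniform angles. The sum over $r$ is
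\begin{equation}\label{rsum}
\frac4{R+1}\sum_r\sin^2(\phi_jr)\sin^2(\phi_{j'}r)=1+\tfrac12\delta_{jj'} .
\end{equation}
Entries joining different doublets thus have variance $1$. Diagonal entries of different doublets have covariance $1$. Within a doublet $\langle Y_{11}^2\rangle=\langle Y_{22}^2\rangle=\frac94$ and $\langle Y_{11}Y_{22}\rangle=\langle Y_{12}^2\rangle=\frac34$. All other covariances vanish, apart from those required by symmetry. This is the covariance of $Y^G$.

For (\ref{lind}), use Lindeberg's method of replacing the $v_x$ by Gaussians one at a time. The window has dimension at most $R$, and each $v_x$ multiplies a matrix of norm at most $4R\sqrt{\tau/N}$. The Fourier representation of $f$ bounds the third derivative of $\Phi_f$ in $v_x$ by $C_f(R^2\sqrt{\tau/N})^3$. Summing over $x$ gives (\ref{lind}).

The function $U_K$ depends only on $r$, so by Lemma 1(c) the matrix $P_KU_KP_K$ is diagonal. By (\ref{rsum}), its entry on a doublet $a$ in channel $j$ is $\Sigma_K-\frac\tau2\sum'1/d_\mu$, where the sum runs over the other levels of channel $j$. The logarithmic derivative of $\prod_{l=0}^{2n-1}[\cos\theta-\cos(\pi l/n)]\propto\sin^2n\theta$ gives the exact sum over the whole channel,
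\begin{equation}
\sum_{\mu\in j}\frac1{E_\mu-E}=2n|\theta_j'(E)|\cot n\theta_j(E).
\end{equation}
Subtracting the pole $2/(E_a-E)$ leaves $O(nR^{3/4}+R^{9/4})$, by (\ref{der}). Division by $N\rho$ gives $\sum'1/d_\mu=O(R^{-1/4})$. $\square$

\subsection{Below and at the threshold}

\noindent{\it Proof of Theorem 1.} Fix $K$ and let $t\to0$. By (\ref{good}) and (\ref{norm}), $\|X_K-D_K\|\to0$ outside an event of probability $O(K^{-\delta})$. By (\ref{sand}), the levels of $X$ in a bounded interval are then within $o(1)$ of those of $D$. Now let $K\to\infty$. Singlets are a vanishing fraction of all levels, so their mean number in a bounded interval tends to zero. $\square$

\medskip\noindent{\it Proof of Theorem 4.} Fix a large $K$ and a small $\kappa$. By (\ref{mom}), the first doublet above $E$ has $d\le K^{4\delta}/2$ with probability $1-O(K^{-4\delta})-o(1)$. By Lemma 1(b), all doublets in $[-K,K]$ are at least $\kappa$ apart with probability $1-O(K\kappa)-o(1)$.

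On these events apply Lemma 2 and first-order perturbation theory to $X_K$. The unfolded splitting is $\sqrt\tau$ times the gap of the $2\times2$ block $Y_{aa}$, with an error that is $O(\tau)$ in probability. By Lemma 3 and the central limit theorem, this gap tends in law to $2(\xi_a'^2+\xi_a''^2)^{1/2}$. That is a Rayleigh variable of mean $\sqrt{3\pi/2}$, which rescaled to unit mean has density (\ref{WS}). Finally $\sqrt\tau/N\rho=\sigma/\sqrt N$. Let $\kappa\to0$ and then $K\to\infty$. $\square$

\medskip\noindent{\it Proof of Theorem 3.} Lemmas 1--3 give (\ref{RP}) apart from the shift $\Sigma_K(E)$, which the energy average removes. Fix a large $K$, let $y_0$ be uniform on $[0,K^{3\delta}]$, and put
\begin{equation}
E'=E+\frac{y_0}{N\rho(E)},\qquad E''=E'+\frac{\Sigma_K(E)}{N\rho(E)} .
\end{equation}
The law of $E'$ is uniform on $I$ up to $o(1)$ in total variation. By (\ref{good}), the law of $E''$ is uniform up to $O(K^{-\delta})+o(1)$. Up to a dilation $1+o(1)$, the spectrum of $X(E'')$ is that of $X(E')-\Sigma_K(E)$.

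In passing from $E$ to $E'$, the terms that stay in $\Sigma_K$ change by at most
\begin{equation}
Cy_0\sum_{|d_\mu|>K/2}d_\mu^{-2}+o(1)=O(K^{4\delta-1})+o(1).
\end{equation}
On average $O(K^{3\delta})$ levels cross $\pm K$, and each contributes $O(1/K)$. Thus $|\Sigma_K(E')-\Sigma_K(E)|\le K^{-1/2}$ with probability $1-O(K^{-\delta})-o(1)$.

Apply Lemmas 2 and 3 at $E'$. With probability $1-O(K^{-\delta})-o(1)$, the levels of $X(E'')$ in a bounded interval are within $O(K^{-1/20})+o(1)$ of those of $D_K+\sqrt\tau P_KYP_K$ formed at $E'$. Their mean number is bounded, so the averages of $\Phi_f$ differ by an amount that vanishes as $K\to\infty$. By (\ref{lind}) we may replace $P_KYP_K$ by $Y^G$. By Sec.~III\,A, $(E',D_K)$ converges in law to $(E,D_K^P)$. Therefore
\begin{equation}
\lim_{K\to\infty}\limsup_{R\to\infty}\big|\langle\Phi_f(X)\rangle-\langle\Phi_f(D_K^P+\sqrt{t_*}\rho(E)Y^G)\rangle\big|=0 .
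\end{equation}
The first average does not depend on $K$ and the second does not depend on $R$. Both therefore converge, to the same value. By tightness of the local spectrum the limit is a point process. $\square$

\medskip\noindent{\it Proof of necessity in Theorem 2.} Suppose $t$ is bounded along a subsequence, and fix $K$ and $\ell$. By (\ref{good}) and (\ref{sand}), ${\cal N}(0)$ differs from its pure value by at most $K^{1+\delta}$. The same holds at the energy $E+\ell/N\rho(E)$, whose law is asymptotically uniform. So, with probability $1-O(K^{-\delta})-o(1)$, disorder changes the number of levels in $[0,\ell)$ by at most $2K^{1+\delta}$. These bounds do not depend on $\ell$.

By (\ref{mom}) and the Paley--Zygmund inequality, the pure number differs from $\ell$ by at least $\sqrt\ell/2$ with probability at least some $c_0>0$. Choose $K$ large, and then $\ell$ large. The disordered number then differs from $\ell$ by at least $\sqrt\ell/4$ with probability at least $c_0/2$. This is incompatible with the number variance $O(\ln\ell)$ of ${\rm Sine}_1$. $\square$

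\subsection{Above the threshold}

It remains to prove sufficiency in Theorem 2. For an $M\times M$ matrix $B$ write ${\rm tr}=M^{-1}{\rm Tr}$ and $g_B(z)={\rm tr}(B-z)^{-1}$. A standard GOE matrix $\Omega$ has variances $(1+\delta_{ij})/M$. We use the following theorem of Landon, Sosoe and Yau (Theorem 2.2 of Ref.~\cite{LSY}).

\medskip
{\it Let $B$ be a deterministic real symmetric matrix with $\|B\|\le M^C$. Suppose $c\le{\rm Im}\,g_B(z)\le C$ for $|{\rm Re}\,z|\le b$ and $\eta_0\le{\rm Im}\,z\le10$. Suppose also that, for some fixed $\beta>0$,
\begin{equation}
M^{-1+\beta}\le\eta_0\le M^{-\beta},\qquad b\le M^{-\beta},\qquad M^\beta\eta_0\le t_0\le M^{-\beta}b^2 .
\end{equation}
Then at any point $|y|\le b/2$ the local correlation functions of $B+\sqrt{t_0}\,\Omega$ converge to those of the GOE. The unfolding uses the density whose Stieltjes transform is the unique solution, in the upper half-plane, of $g=g_B(z+t_0g)$.}

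\medskip
Take $m=2\lceil5/\delta\rceil$ and $A=\max(A_m,5/\delta,20)$. Let $t\to\infty$ and put $K=t^{1/\delta}\le R^{1/5}$ and $\eta_0=K^{-1+3\delta/4}$.

{\it The pure window.} Divide $[-K,K]$ into equal intervals of length $\ell\approx K^{\delta/2}$. By the $m$-th moment in (\ref{mom}), the number of levels in one of them is within $\ell^{3/4}$ of its mean except with probability $O(\ell^{-m/4})=O(K^{-5/4})$. Outside a set of energies of vanishing measure, this holds for all the intervals and Lemmas 1--3 apply. Fix such an energy. The matrix $V=D_K/K$ has dimension $M=2K(1+o(1))$. Uniformly in ${\rm Im}\,z\ge\eta_0$,
\begin{equation}\label{gV}
g_V(z)=g_*(z)+O\Big(\frac{\ell}{K\eta_0}+\ell^{-1/4}\ln K\Big)=g_*(z)+o(1),\qquad g_*(z)=\frac12\int_{-1}^1\frac{dy}{y-z}.
\end{equation}

{\it Extracting a GOE matrix.} The matrix $Y^G$ is not a GOE matrix, but it contains one. For $\sqrt{M/2}\,\Omega$ the entries outside the diagonal blocks have variance $\frac12$, and so do the three components corresponding to $\xi_a,\xi_a',\xi_a''$. None of these exceeds its value in $Y^G$. Hence, in law,
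\begin{equation}
Y^G=\xi_0+\sqrt{M/2}\,(\Omega_1+\Omega_2)+Z .
\end{equation}
Here $\Omega_1,\Omega_2$ are standard GOE matrices, $\Omega_1$ is independent of everything else, and $Z$ corrects the diagonal blocks of the $\Omega_2$ term. The matrix $Z$ is block diagonal with Gaussian entries of bounded variance, so $\|Z\|\le\ln K$ with probability $1-o(1)$. Put $t_0=\tau M/2K^2$, which is of order $K^{-1+\delta}$. Then
\begin{equation}
\frac{D_K+\sqrt\tau(Y^G-\xi_0)}{K}=B+\sqrt{t_0}\,\Omega_1,\qquad B=B_0+\frac{\sqrt\tau Z}{K},\qquad B_0=V+\sqrt{t_0}\,\Omega_2 .
\end{equation}

{\it Regularity of $B$.} Let $|{\rm Re}\,z|\le\frac12$ and $\eta_0\le\eta={\rm Im}\,z\le10$. Put $G=(B_0-z)^{-1}$, $g={\rm tr}\,G$ and $\omega=z+t_0\langle g\rangle$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
\langle g\rangle=g_V(\omega)+t_0\big\langle(g-\langle g\rangle)\,{\rm tr}[(V-\omega)^{-1}G]\big\rangle+\frac{t_0}{M}\big\langle{\rm tr}[(V-\omega)^{-1}G^2]\big\rangle .
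\end{equation}
Since ${\rm Im}\,\omega\ge\eta$, Eq.~(\ref{gV}) and the Schwarz inequality give $|{\rm tr}(V-\omega)^{-1}G^l|\le C({\rm Im}\,g)^{1/2}\eta^{-l}$ for $l=1,2$. The gradient of $g$ in the underlying standard Gaussian variables satisfies
\begin{equation}
|\nabla g|^2\le\frac{Ct_0\,{\rm Im}\,g}{M^2\eta^3}\le CK^{-5\delta/4}\,{\rm Im}\,g .
\end{equation}
By the Poincar\'e inequality, the last two terms of (\ref{ibp}) are $O(K^{-3\delta/8})(1+{\rm Im}\langle g\rangle)$. The imaginary part of (\ref{ibp}) then shows that ${\rm Im}\langle g\rangle\le C$. Next, $|\langle g\rangle|\le C\ln K$, so $\omega=z+o(1)$ and $\langle g\rangle=g_*(z)+o(1)$.

The Gaussian inequality $\|g-\langle g\rangle\|_p\le C_p\|\nabla g\|_p$ \cite{Pis} now gives $\|g-\langle g\rangle\|_p\le C_pK^{-5\delta/8}$ for every $p\ge2$. Take $p$ large and use a grid of mesh $K^{-3}$, noting that $|\partial_zg|\le K^2$. With probability $1-o(1)$ we obtain $g=g_*+o(1)$ throughout the domain. Since $\|B-B_0\|=o(\eta_0)$, Weyl's inequality gives the same for $g_B$.

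{\it Conclusion.} Condition on $B$ and $\xi_0$. With probability $1-o(1)$, the theorem quoted above applies with $b=M^{-1/4}$ and $\beta=\delta/5$ at the point
\begin{equation}
y=-(\Sigma_K+\sqrt\tau\xi_0)/K=O(K^{-1+2\delta}).
\end{equation}
For $z$ near $y$, the map $g\mapsto g_B(z+t_0g)$ sends a disc of radius $o(1)$ around $i\pi/2$ into itself, because $t_0\gg\eta_0$. Its fixed point lies in this disc, so the unfolding density is $\frac12+o(1)$. As $M=2K(1+o(1))$, the spectrum of $D_K+\sqrt\tau Y^G+\Sigma_K$ converges to ${\rm Sine}_1$ with no further rescaling.

Lemma 3 transfers this convergence to $X_K$, since $\tau R^{-1/4}\to0$. Lemma 2 transfers it to $X$, since $\tau K^{-1/20}\to0$. This completes the proof of Theorem 2. $\square$

\section{DISCUSSION}

The parameter $\tau$ equals the golden-rule width $2\pi\sigma^2\rho$ divided by $2\pi$ times the level spacing $1/N\rho$. For wide tubes the physical criterion \cite{SI} is therefore exact, and chaos sets in at $\sigma\sim(WL)^{-1/2}$. The threshold is fixed by the area of the sample, and a large aspect ratio does not lower it. In the crossover (\ref{RP}) the coupling grows as $t^{1/2}$, to be compared with the exponents $0.55$--$0.59$ fitted for hexagonal flakes \cite{Ryc}. The GOE limits of Refs.~\cite{VV,SV} use specially tuned lengths, so they do not conflict with a threshold at typical energies.

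The nearly clean samples of Ref.~\cite{AE} have $N\approx5000$ and $w=10^{-7}$, so $t$ is of order $10^{-12}$. Theorem 1 shows that the regime $t\to0$ is not chaotic, and Theorem 4 suggests what was observed there. Suppose each spacing is normalized by its own disorder average. Spacings inside doublets then follow the Wigner surmise, while spacings between distinct pure levels give a narrow peak at $S=1$. The wide chiral tube of Ref.~\cite{AE} has a rotation axis and hence doublets, whereas the narrow finite tube has no such axis. We offer this only as an interpretation, since we have not repeated those computations and Theorem 4 concerns armchair tubes.

Several questions remain open. The constant $A$ given by the proof is very large. Lemma 2 holds at every aspect ratio, and the restriction enters through the arithmetic of the pure spectrum in Lemma 1. For $W$ comparable to $L$, that lemma would contain a form of the Berry--Tabor conjecture, and there we have proved only Theorem 1. We have not treated the Dirac point, the van Hove energies, off-diagonal disorder, or the localized regime at strong disorder.

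\begin{thebibliography}{99}
\bibitem{Pon} L. A. Ponomarenko {\it et al.}, Science {\bf 320}, 356 (2008).
\bibitem{BT} M. V. Berry and M. Tabor, Proc. R. Soc. London A {\bf 356}, 375 (1977).
\bibitem{BGS} O. Bohigas, M. J. Giannoni, and C. Schmit, Phys. Rev. Lett. {\bf 52}, 1 (1984).
\bibitem{AE} I. Amanatidis and S. N. Evangelou, {\it Quantum chaos in disordered graphene}, arXiv:0806.4884.
\bibitem{SI} U. Sivan and Y. Imry, Phys. Rev. B {\bf 35}, 6074 (1987); A. Altland and Y. Gefen, Phys. Rev. Lett. {\bf 71}, 3339 (1993).
\bibitem{Ryc} A. Rycerz, {\it Transition to quantum chaos in weakly disordered graphene nanoflakes}, arXiv:1112.5078.
\bibitem{RP} N. Rosenzweig and C. E. Porter, Phys. Rev. {\bf 120}, 1698 (1960).
\bibitem{LSY} B. Landon, P. Sosoe, and H.-T. Yau, Adv. Math. {\bf 346}, 1137 (2019); arXiv:1609.09011.
\bibitem{vSW} P. von Soosten and S. Warzel, {\it The phase transition in the ultrametric ensemble and local stability of Dyson Brownian motion}, arXiv:1705.00923.
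\bibitem{VV} B. Valk\'o and B. Vir\'ag, {\it Random Schr\"odinger operators on long boxes, noise explosion and the GOE}, arXiv:0912.0097.
\bibitem{SV} C. Sadel and B. Vir\'ag, {\it A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes}, arXiv:1411.1040.
\bibitem{YY} F. Yang and J. Yin, {\it Delocalization and bulk universality for finite-volume Anderson models at weak disorder}, arXiv:2612.36895.
\bibitem{SeV} P. \v{S}eba and D. Va\v{s}ata, {\it Chaos in a one-dimensional integrable quantum system}, arXiv:0808.2930.
\bibitem{Mehta} M. L. Mehta, {\it Random Matrices}, 3rd ed. (Elsevier, 2004).
\bibitem{Sinai} Ya. G. Sinai, Adv. Soviet Math. {\bf 3}, 199 (1991).
\bibitem{BE} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, 1995), Sec. 5.1.
\bibitem{DT} M. Drmota and R. F. Tichy, {\it Sequences, Discrepancies and Applications} (Springer, 1997), Theorem 1.21.
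\bibitem{BCP} A. Benedek, A. P. Calder\'on, and R. Panzone, Proc. Natl. Acad. Sci. USA {\bf 48}, 356 (1962); L. Grafakos, {\it Classical Fourier Analysis}, 3rd ed. (Springer, 2014), Sec. 5.6.
\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012), Theorem 1.3.
\bibitem{Pis} G. Pisier, in {\it Probability and Analysis}, Lecture Notes in Math. {\bf 1206} (Springer, 1986), p. 167.
\end{thebibliography}

\end{document}
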